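\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\poly}{poly}

\title{Identity Testing for Noncommutative Arithmetic Circuits\\ with Few Overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No polynomial-time identity test is known for noncommutative arithmetic
circuits of exponential degree, even with randomness. One difficulty is that
a circuit may add products that are cut at different places, and may do so
at every scale. We do not settle the general problem, but we prove two
results that allow such sums at unbounded depth.
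\begin{enumerate}
\item We give a \emph{white-box} randomized test for homogeneous circuits.
Its running time is polynomial in the size and in the number of
\emph{overlaps}, the relative positions in which one gate can straddle the
cut of another. In particular, a circuit of size $s$, homogeneous or not, can
be tested in polynomial time if all its syntactic degrees have $O(\log s)$
\emph{significant} binary digits. The test of Bogdanov and Wee needs degrees
with $O(\log s)$ digits in total. Our test is a deterministic reduction to
commutative identity testing, and over $\Q$ there is a converse reduction.

\item For an \emph{arbitrary} nonzero homogeneous circuit of size $s$, the
lexicographically leading monomial has at most $sk$ distinct subwords of each
length $k$. It is therefore computed by $\poly(s)$ multiplications, although
its length may be exponential.
\end{enumerate}
\end{abstract}

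\section{Introduction}

Let $\F$ be a field and $X=\{x_1,\ldots,x_n\}$ a set of noncommuting
variables. A polynomial in $\F\langle X\rangle$ is a linear combination of
words over $X$. A noncommutative circuit builds such a polynomial from
variables and constants by additions and ordered multiplications. The identity
testing problem (PIT) asks whether the result is zero. A white-box algorithm
receives the circuit, whereas a black-box algorithm can only evaluate it on
matrices.

The basic algorithm rests on the following classical fact.

\begin{theorem}[Amitsur--Levitzki \cite{AL50}]
A nonzero polynomial of degree less than $2d$ does not vanish on all
$d\times d$ matrices over $\F$.
\end{theorem}

Bogdanov and Wee \cite{BW05} used it to obtain a randomized test that is
polynomial in the size and the degree. A circuit of size $s$ can have degree
exponential in $s$, and the main question is whether the dependence on the
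degree can be removed.

Polynomial time has been achieved in several cases. Arvind, Mukhopadhyay and
Raja \cite{AMR16} handle polynomials with at most exponentially many
monomials. Arvind, Joglekar, Mukhopadhyay and Raja \cite{AJMR16} give a
white-box test for $+$-regular circuits, in which the additions form layers of
equal degree. They single out a white-box test for general circuits as the
main open problem. Bharadwaj and Raja \cite{BR24} give a black-box test for
$+$-regular circuits of constant depth. Lakhani and Saxena \cite{LS26} extend
this to homogeneous circuits of constant depth and exponential size. Circuits
with one or few shapes of parse trees are studied in \cite{LMP19,LLS19}.

The following circuit has none of these structural restrictions. Put
$p_0=x_1$, $q_0=x_2$, $p_1=x_1x_2$, $q_1=x_2x_1$, and
\begin{equation}\label{example}
p_{k+1}=p_kq_k+p_{k-1}q_kq_{k-1},\qquad
q_{k+1}=q_kp_k-q_{k-1}p_kp_{k-1}.
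\end{equation}
In each sum the first term is cut in the middle, while a factor of the second
term lies across the middle. The depth grows linearly with $k$, the degree is
$2^k$, and there are doubly exponentially many shapes of parse trees.

The method of \cite{AJMR16} replaces linearly independent gates of one degree
by fresh variables. This is sound because such gates satisfy no polynomial
relation. In \eqref{example}, gates of two different degrees feed into every
stage, and gates of different degrees can satisfy many relations. In this
paper we give a polynomial-time test for circuits of this kind.

\section{Main Results}

In a \emph{homogeneous circuit} the input gates are variables and have degree
$1$. A product gate $a\times b$ has degree $\deg a+\deg b$. A sum gate computes
$\alpha a+\beta b$, where $\alpha,\beta\in\F$ and $\deg a=\deg b$, and it has
that same degree. The coefficients may themselves be given by circuits that
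compute constants. Every gate has a path to the output. We write $s$ for the
number of gates and $D$ for the degree of the output, so that $D\le 2^s$. We
assume $n\le s$.

The interval $(l,r]$ is the set of positions $\{l+1,\ldots,r\}$. Its
\emph{endpoints} are $l$ and $r$, and an integer $m$ is \emph{interior} to it
if $l<m<r$.

\begin{definition}
The \emph{occurrences} of a homogeneous circuit are the pairs (gate, interval)
generated by these rules.
\begin{itemize}
\item The output gate occurs on $(0,D]$.
\item If a sum gate occurs on $J$, then both its inputs occur on $J$.
\item If $a\times b$ occurs on $(l,r]$, then $a$ occurs on $(l,m]$ and $b$
occurs on $(m,r]$, where $m=l+\deg a$. We call $m$ the \emph{cut} of this
occurrence.
\end{itemize}
Let $(h,(l,r])$ be an occurrence of a product gate, with cut $m$. Let
$(g,(l',r'])$ be any occurrence with $l\le l'<m<r'\le r$. Then the triple
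$(h,g,l'-l)$ is an \emph{overlap}. We write $\tau$ for the number of distinct
overlaps.
\end{definition}

The two occurrences may come from different parse trees. Only their relative
position is recorded, so $\tau$ can be small when there are exponentially many
occurrences. We always have $\tau\le s^2D$. If all parse trees have the same
shape, then $\tau\le s^2$.

\begin{theorem}\label{main}
Let $C$ be a homogeneous circuit of size $s$ with $\tau$ overlaps, computing
$f\in\F\langle X\rangle$. In deterministic time $\poly(s,\tau)$ one can
construct a commutative circuit, using the constants of $C$, for a polynomial
$\Phi$ of degree less than $2D$ such that
\[
f=0\quad\text{if and only if}\quad\Phi=0.
\]
Hence $f=0$ can be tested with one-sided error using $\poly(s,\tau)$ operations
in a field that contains $\F$ and has at least $4D$ elements. Over finite
fields and over $\Q$, the bit complexity is polynomial in $\tau$ and the input
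length.
\end{theorem}

The algorithm does not need to know $\tau$. Its main consequence also covers
circuits that are not homogeneous. In a general circuit, the set of
\emph{syntactic degrees} of a gate is $\{0\}$ for a constant and $\{1\}$ for a
variable. For a sum gate it is the union of the sets of the inputs, and for a
product gate it is their sumset. An integer has \emph{$b$ significant bits} if
it equals $a2^e$ for integers $0\le a<2^b$ and $e\ge0$.

\begin{corollary}\label{bits}
Let $C$ be any noncommutative circuit of size $s$ in which every syntactic
degree of every gate has $b$ significant bits. Then $C$ has a randomized
identity test running in time $\poly(s,2^b)$, in the sense of
Theorem~\ref{main}.
\end{corollary}

With $b=O(\log s)$ this includes all circuits of polynomial syntactic degree.
The circuit \eqref{example} has $b=2$. Over $\Q$, the randomness cannot be
removed without derandomizing commutative PIT.

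\begin{corollary}\label{equiv}
Over $\Q$, identity testing for homogeneous circuits whose degrees have
$O(\log s)$ significant bits is equivalent to identity testing for general
commutative circuits, under deterministic polynomial-time reductions.
\end{corollary}

A $+$-regular circuit can have exponentially many overlaps inside its product
layers, so Theorem~\ref{main} does not subsume \cite{AJMR16}. The two
algorithms can, however, be combined. Call a tuple of homogeneous polynomials
of a common degree a \emph{stage}. A $+$-regular circuit is a composition of
stages that are $\Sigma\Pi^*\Sigma$, that is, sums of products of linear forms
with the products given by multiplicative circuits.

\begin{corollary}\label{stack}
Let $\F$ be finite. Let $C$ be a circuit of size $s$ that is a composition of
any number of stages. Suppose that each stage is either $\Sigma\Pi^*\Sigma$,
or is given by a homogeneous circuit that has at most $\tau$ overlaps when its
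outputs are added together. Then $C$ has a bounded-error randomized identity
test running in time $\poly(s,\tau,\log|\F|)$.
\end{corollary}

Our second theorem needs no bound on the overlaps. A \emph{subword} is a
contiguous part of a word.

\begin{theorem}\label{witness}
Let $f\ne0$ be computed by a homogeneous circuit of size $s$ and degree $D$.
Let $w$ be the lexicographically largest monomial of $f$. For every $k\ge 2$,
the word $w$ has at most $s(k-1)$ distinct subwords of length $k$.
Consequently $w$ is computed by a circuit of size $O(s\log^2(2D))$ that uses
only multiplications.
\end{theorem}

\subsection*{Outline of the proofs}

We describe the two arguments informally, together with the earlier ideas
they use.

\subsection*{White-box algorithm for circuits with few overlaps}

Substituting independent scalars at all $D$ positions would detect $f$, but
would take exponential time. We instead build a linear functional along a tree
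of intervals that has only $s$ kinds of nodes. Each kind receives $R$ sample
functionals. A sample is a tensor product of generic linear combinations of
samples for shorter intervals. The same samples are reused at exponentially
many places.

The reuse is safe for the following reason. If we fix everything outside an
interval, the polynomial that remains belongs to a family with at most $\tau$
parameters. By a dimension argument in the style of Heintz and Schnorr
\cite{HS80}, $\tau+1$ generic samples detect all nonzero members of the family
at once.

There is a circularity to avoid. The outside of the interval is itself
evaluated by linear combinations of samples. If a gate ends inside such a
combination, the parameter count is multiplied by $R$, and $R$ would have to
grow at every level. We prevent this by making every sample factor at each
point where a gate coming from outside can end. The same property lets us
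evaluate the functional by dynamic programming.

Building test points recursively from shorter ones is familiar from Forbes
and Shpilka \cite{FS13}, where linear spans suffice. Renaming long pieces as
letters is central to \cite{AJMR16} and to recompression \cite{Jez15}. Triples
like our overlaps appear in Plandowski's equality test for compressed words
\cite{Pla94}.

\subsection*{Compressibility of the leading monomial}

We leave a window of $k$ consecutive positions untouched and substitute powers
of one indeterminate everywhere else. All windows of $f$ lie in a space to
which each product gate contributes $k-1$ dimensions. This count follows
Chatterjee and Hrube\v{s} \cite{CH23}, who use spans of windows to prove lower
bounds for homogeneous circuits. Our addition is a choice of exponents that
makes the leading monomial dominate in every window simultaneously.

\section{Preliminaries}

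Let $\K$ be the algebraic closure of $\F$, and let $V_e$ be the space of
homogeneous polynomials of degree $e$ in $\K\langle X\rangle$. We write $[w]g$
for the coefficient of the word $w$ in $g$.

A \emph{functional on an interval} $J$ is a linear map $V_{|J|}\to\K$. Since
$V_{e+e'}=V_e\otimes V_{e'}$, the tensor product of functionals on consecutive
intervals is a functional on their union. We may also apply functionals on
some disjoint intervals only. The result is a polynomial on the remaining
positions.

We use the following standard dimension argument.

\begin{lemma}\label{hit}
Let $V$ be a finite-dimensional vector space over $\K$, and let
$\Psi:\K^p\to V$ and $\Gamma:\K^N\to V^*$ be polynomial maps. Put
\[
Y=\{y\in\K^p:\ \Gamma(c)(\Psi(y))\ne0\text{ for some }c\in\K^N\}.
\]
If $R>p$, then all tuples $(c_1,\ldots,c_R)$ in some nonempty Zariski open
subset of $\K^{RN}$ have this property: for every $y\in Y$ there is an index
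$t$ with $\Gamma(c_t)(\Psi(y))\ne0$.
\end{lemma}

\begin{proof}
The set $Y$ is open. Consider the tuples $(y,c_1,\ldots,c_R)$ with $y\in Y$ and
$\Gamma(c_t)(\Psi(y))=0$ for all $t$. For fixed $y$, each $c_t$ lies in a proper
closed subset of $\K^N$. These tuples therefore form a set of dimension at most
$p+R(N-1)<RN$. Take the complement of the closure of its projection to
$\K^{RN}$.
\end{proof}

\section{A randomized PIT for circuits with few overlaps}

In this section we prove Theorem~\ref{main} and its corollaries. If $D=1$ we
take $\Phi=f$, so assume $D\ge2$.

\subsection{The frame and the block tree}

For a gate $g$, let $\hat g$ be the first product gate or input gate reached
from $g$ by following first inputs of sum gates. Thus $\hat g=g$ unless $g$ is
a sum gate.

The \emph{frame} is the following binary tree of labeled intervals. Its root is
$(0,D]$, with label $\hat g$ for the output gate $g$. A node $(l,r]$ with label
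$a\times b$ has children $(l,l+\deg a]$ and $(l+\deg a,r]$, with labels
$\hat a$ and $\hat b$. The leaves are the single positions. We record four
immediate facts.
\begin{itemize}
\item Every node, together with its label, is an occurrence.
\item Two nodes are nested or disjoint.
\item The labels on a path from the root are distinct, so the path has at most
$s$ nodes.
\item The subtree below a node is determined by its label, up to translation.
\end{itemize}
We never write the frame down. By the last two facts, we can follow any
downward path in it in time $\poly(s)$.

Let $(g,J)$ be an occurrence with $|J|\ge2$. Let $H$ be the smallest frame node
containing $J$, and let $h$ be its label. Then $h$ is a product gate and the
cut of $H$ is interior to $J$. If $i$ is the distance between the left
endpoints of $H$ and $J$, then $(h,g,i)$ is an overlap. We call it the
\emph{signature} of $(g,J)$.

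There are at most $\tau$ signatures. The signature of $(g,J)$ determines those
of its inputs of degree at least $2$, and we find them by walking down from
$H$. Starting from the output gate, we can therefore list all signatures in
time $\poly(s,\tau)$.

An occurrence $(g,J)$ \emph{crosses} a frame node $I$ if
$J\cap I\ne\emptyset$ and $J\not\subseteq I$.

\begin{lemma}\label{marks}
\begin{enumerate}
\item At most $\tau$ occurrences cross any given frame node.
\item In time $\poly(s,\tau)$ we can compute, for every product label
$v=a\times b$, a set $Z_v\subseteq\{1,\ldots,\deg v-1\}$ of size at most
$2\tau+1$ that contains $\deg a$ and has the following property. If $(g,J)$
crosses a frame node $I=(l,r]$ with label $v$, and an endpoint $m$ of $J$ is
interior to $I$, then $m-l\in Z_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $(g,J)$ crosses $I$. Then $|J|\ge2$. The smallest frame node $H$
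containing $J$ meets $I$ and is not contained in $I$, so it is a proper
ancestor of $I$. The ancestors of $I$ have distinct labels. Hence $(g,J)$ is
determined by $I$ and its signature, which proves the first part.

For the second part, begin with $Z_v=\{\deg a\}$. Take each signature $(h,g,i)$
and each of the two points $m=i$ and $m=i+\deg g$. Place the subtree with label
$h$ on $(0,\deg h]$, and walk down through the nodes to which $m$ is interior.
At such a node $(l,r]$, with label $v$, add $m-l$ to $Z_v$. There are at most
$2\tau$ walks, and each adds at most one element to each set. The property
holds because $I$ is a descendant of $H$.
\end{proof}

Let $I=(l,r]$ be a frame node with product label $v$. The \emph{pieces} of $I$
are its maximal descendants to which no point of $l+Z_v$ is interior. They
partition $I$. There are at least two pieces, because $l+Z_v$ contains the cut.
Each point of $l+Z_v$ is interior to at most $s$ nodes, so there are at most
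\[
B=(2\tau+1)s+1
\]
pieces. Their labels and relative positions depend only on $v$, and can be
computed in time $\poly(s,\tau)$.

The \emph{block tree} has root $(0,D]$, and the children of a node are its
pieces. Its nodes are called \emph{blocks}. Every block is a frame node, the
leaves are the single positions, and there are fewer than $2D$ blocks. The next
claim is the property of the block tree that we use throughout.

\begin{claim}\label{key}
Let $(g,J)$ be an occurrence and $Q$ a block with $J\not\subseteq Q$. Then no
endpoint of $J$ is interior to a piece of $Q$.
\end{claim}

\begin{proof}
Such an endpoint would be interior to $Q=(l,r]$. Then $J$ would meet $Q$, and
hence cross it. By Lemma~\ref{marks} the endpoint would lie in $l+Z_v$, where
$v$ is the label of $Q$. No point of this set is interior to a piece.
\end{proof}

\subsection{The test polynomial}

Let $R=\max(n,\tau+1)$. For each label $v$ we define \emph{samples}
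$\varphi_{v,1},\ldots,\varphi_{v,R}$. These are functionals on an interval of
length $\deg v$ that depend on commuting parameters.

If $v$ is an input gate, then $\varphi_{v,t}$ takes the coefficient of $x_t$
for $t\le n$, and is zero for $t>n$. If $v$ is a product label whose pieces
have labels $u_1,\ldots,u_k$ from left to right, we put
\begin{equation}\label{sample}
\varphi_{v,t}=\bigotimes_{j=1}^k
\Big(\sum_{t'=1}^R c_{v,t,j,t'}\,\varphi_{u_j,t'}\Big),
\end{equation}
where the $c_{v,t,j,t'}$ are distinct indeterminates. Let $v_0$ be the label of
the root. With further indeterminates $c_1,\ldots,c_R$, define
\[
\Phi=\sum_{t=1}^R c_t\,\varphi_{v_0,t}(f).
\]
This is a commutative polynomial over $\F$, and it is zero if $f=0$. We now
prove the converse.

Let $I$ be a block. Remove $I$ from $(0,D]$, and divide what remains at all
endpoints of occurrences that cross $I$. We call the resulting intervals the
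\emph{cells} of $I$. An \emph{environment} $\psi$ for $I$ is a choice of one
functional on each cell. Applying these functionals to $f$ leaves a polynomial
$f|_\psi\in V_{|I|}$.

\begin{lemma}\label{family}
For every block $I$ there is a polynomial map $\Psi_I:\K^\tau\to V_{|I|}$ whose
image contains $f|_\psi$ for every environment $\psi$.
\end{lemma}

\begin{proof}
If $I$ is the root, take the constant map with value $f$. Otherwise the output
occurrence crosses $I$.

If $(g,J)$ crosses $I$, then $J\setminus I$ is a union of cells. Applying
$\psi$ on these cells to $g$ gives a polynomial $(g,J)|_\psi$ on $J\cap I$. If
$J\subseteq I$, we let $(g,J)|_\psi$ be the polynomial computed by $g$. We
express the value at a crossing occurrence $(g,J)$ through the values at its
inputs.

At a sum gate it is the same linear combination of the input values. At a
product gate whose two input intervals both meet $I$, it is the product of the
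two input values.

It remains to consider a product gate with one input interval $J'$ disjoint
from $I$. One endpoint of $J'$ is an endpoint of $J$. The other is the cut,
which is also an endpoint of the second input. That input either crosses $I$
or is contained in $I$, and in the latter case the cut is an endpoint of $I$.
In both cases $J'$ is a union of cells. Thus $\psi$ turns the input on $J'$
into a scalar, and $(g,J)|_\psi$ is this scalar times the value at the second
input.

We have introduced at most one scalar for each crossing occurrence, so at most
$\tau$ scalars in all. The recurrences do not otherwise depend on $\psi$.
Regarding the scalars as variables defines $\Psi_I$.
\end{proof}

\begin{lemma}\label{good}
The parameters $c_{v,t,j,t'}$ can be given values in $\K$ so that the following
holds. For every block $I$, with label $v$, and every environment $\psi$ for
$I$ with $f|_\psi\ne0$, there is an index $t$ with
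$\varphi_{v,t}(f|_\psi)\ne0$.
\end{lemma}

\begin{proof}
We fix the parameters of the labels in order of increasing degree. For an input
label the statement holds because the samples span $V_1^*$.

Let $v$ be a product label whose pieces have labels $u_1,\ldots,u_k$. These have
smaller degree, so their samples are already fixed and satisfy the statement.
For $c\in\K^{kR}$ put
\[
\Gamma(c)=\bigotimes_{j=1}^k\Big(\sum_{t'=1}^Rc_{j,t'}\,\varphi_{u_j,t'}\Big).
\]

\begin{claim}\label{hybrid}
Let $I$ be a block with label $v$, and let $\psi$ be an environment for $I$ with
$f|_\psi\ne0$. Then $\Gamma(c)(f|_\psi)\ne0$ for some $c$.
\end{claim}

\noindent\textit{Proof of Claim.}
Let $Q_1,\ldots,Q_k$ be the pieces of $I$. Choose a word that has nonzero
coefficient in $f|_\psi$. Let $\theta_j$ be the functional that takes the
coefficient of the part of this word on $Q_j$. Then
\begin{equation}\label{nonzero}
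(\theta_1\otimes\cdots\otimes\theta_k)(f|_\psi)\ne0,
\end{equation}
and each $\theta_j$ is a tensor product over single positions. For
$j=1,\ldots,k$ in turn, we replace $\theta_j$ by a sample of $u_j$ while
preserving \eqref{nonzero}.

Suppose that $\theta_1,\ldots,\theta_{j-1}$ have been replaced. Together, $\psi$
and the $\theta_i$ with $i\ne j$ form a functional on the complement of $Q_j$.
By \eqref{sample}, it is a tensor product over intervals of three kinds: cells
of $I$, pieces of blocks $Q_i$ with $i<j$, and single positions.

Let $(g,J)$ cross $Q_j$. We check that no endpoint of $J$ is interior to any of
these intervals. If an endpoint were interior to a cell of $I$, then $(g,J)$
would cross $I$, contrary to the definition of the cells. Since $J$ meets $Q_j$,
it is not contained in $Q_i$ for $i<j$. So Claim~\ref{key} excludes the pieces
of $Q_i$. A single position has no interior point.

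Our functional is therefore an environment $\psi'$ for $Q_j$. By
\eqref{nonzero} we have $f|_{\psi'}\ne0$. By induction some sample of $u_j$ is
nonzero on $f|_{\psi'}$, and we take it as the new $\theta_j$.

At the end $\theta_1\otimes\cdots\otimes\theta_k$ is a tensor product of
samples. It equals $\Gamma(c)$ for a vector $c$ with entries in $\{0,1\}$. This
proves the claim.

\medskip
For each block $I$ with label $v$, apply Lemma~\ref{hit} to $\Psi_I$ and
$\Gamma$. This is possible because $R>\tau$. By Lemma~\ref{family} and
Claim~\ref{hybrid}, every nonzero $f|_\psi$ equals $\Psi_I(y)$ for some
$y\in Y$. Hence a nonempty open set of values of the parameters of $v$ works
for $I$. There are finitely many blocks, so these open sets have a common
point.
\end{proof}

Suppose $f\ne0$. Lemma~\ref{good}, applied to the root and the empty
environment, shows that some $\varphi_{v_0,t}(f)$ is a nonzero polynomial in the
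parameters. Therefore $\Phi\ne0$.

\subsection{Evaluating the test polynomial}

We now construct a small circuit for $\Phi$. A \emph{coloring} $\eta$ assigns
an element of $\{1,\ldots,R\}$ to every block. If $Q$ is the $j$th piece of a
block $P$ with label $v$, its weight is
\[
\omega_\eta(Q)=c_{v,\eta(P),j,\eta(Q)}.
\]
The root has weight $c_t$, where $t$ is its color. The colors of the leaves
spell a word $w_\eta$, with color $t$ standing for $x_t$. A word that uses a
color greater than $n$ has coefficient zero in every polynomial. Expanding
\eqref{sample} gives
\begin{equation}\label{expand}
\Phi=\sum_\eta\Big(\prod_Q\omega_\eta(Q)\Big)\,[w_\eta]f.
\end{equation}
In particular $\deg\Phi<2D$.

Let $(g,J)$ be an occurrence. A block is \emph{inner} for $J$ if it is contained
in $J$. It is a \emph{boundary block} of $J$ if it is not inner but has an inner
piece. For a coloring $\zeta$ of the boundary blocks, put
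\[
E(g,J;\zeta)=\sum_{\eta}\Big(\prod_{Q\subseteq J}
\omega_{\eta\cup\zeta}(Q)\Big)\,[w_\eta]g.
\]
Here $\eta$ runs over the colorings of the inner blocks, and $w_\eta$ is the
word spelled on $J$. For the output occurrence there are no boundary blocks,
and this sum is $\Phi$. For $J\ne(0,D]$, let $P(J)$ be the smallest block that
properly contains $J$.

\begin{claim}\label{three}
The interval $J$ of an occurrence has at most three boundary blocks. Each is
either $P(J)$, or a piece of $P(J)$ to which an endpoint of $J$ is interior.
\end{claim}

\begin{proof}
Let $Q$ be a boundary block. Suppose first that $J\subseteq Q$. Then
$P(J)\subseteq Q$. If this inclusion were proper, the only piece of $Q$ meeting
$J$ would contain $P(J)$, and so would not be inner. Hence $Q=P(J)$.

Otherwise $Q$ meets $J$ and neither contains the other. Then an endpoint of $J$
is interior to $Q$, and $Q$ is a proper descendant of $P(J)$. Let $Q'$ be the
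parent of $Q$. Claim~\ref{key} gives $J\subseteq Q'$. This inclusion is proper,
because $Q\not\subseteq J$. Hence $Q'=P(J)$.
\end{proof}

Thus each occurrence has a table $E(g,J;\cdot)$ with at most $R^3$ entries. We
compute it from the tables of its inputs.

If $g$ is the variable $x_i$, then $J$ is a leaf, and the entry is the weight of
that leaf when its color is $i$. If $g=\alpha a+\beta b$, then
\[
E(g,J;\zeta)=\alpha E(a,J;\zeta)+\beta E(b,J;\zeta).
\]

Now let $g=a\times b$, with cut $m$ and input intervals $J_1,J_2$. Let
$\mathcal S$ be the set of inner blocks of $J$ to which $m$ is interior. The
inner blocks of $J$ are the disjoint union of $\mathcal S$, the inner blocks of
$J_1$, and the inner blocks of $J_2$.

\begin{claim}
The set $\mathcal S$ has at most two elements.
\end{claim}

\begin{proof}
Its elements form a chain under inclusion. Let $Q\in\mathcal S$ with $Q\ne J$.
Then $J_1\not\subseteq Q$ or $J_2\not\subseteq Q$, and $m$ is an endpoint of
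both $J_1$ and $J_2$. By Claim~\ref{key}, $m$ is not interior to a piece of $Q$.
So $Q$ is the smallest element of the chain.
\end{proof}

A boundary block of $J_1$ or $J_2$ belongs to $\mathcal S$ if it is contained in
$J$. Otherwise it is a boundary block of $J$. The same alternative holds for
the parent of a block in $\mathcal S$. Since $a$ and $b$ are homogeneous, the
coefficient of a word in $ab$ is the product of the coefficients of its two
parts. Hence
\[
E(g,J;\zeta)=\sum_{\xi}\Big(\prod_{Q\in\mathcal S}
\omega_{\xi\cup\zeta}(Q)\Big)\,
E(a,J_1;\xi\cup\zeta)\,E(b,J_2;\xi\cup\zeta).
\]
Here $\xi$ runs over the at most $R^2$ colorings of $\mathcal S$, and each table
is read at the colors of its own boundary blocks.

It remains to show that there are few different tables. For $J\ne(0,D]$, the
\emph{type} of $(g,J)$ consists of $g$, the label of $P(J)$, and the position of
$J$ relative to $P(J)$. For $J=(0,D]$ the type is just $g$. The block tree below
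$P(J)$ is determined by its label, and it contains all inner and boundary blocks
of $J$. So the type determines the table, its recurrence, and the types of the
inputs. We can find the recurrence and these types in time $\poly(s,\tau)$ by
walking down the block tree.

To count the types, fix the label of $P=P(J)$. The interval $J$ is not properly
contained in a piece of $P$. Hence the smallest frame node $H$ containing $J$
lies in the part of the frame that has root $P$ and the pieces of $P$ as leaves.
This gives fewer than $2B$ choices for $H$ relative to $P$. Given $H$, the
occurrence is determined by its signature if $|J|\ge2$, and by its gate if
$|J|=1$. The number of types is therefore at most
\[
s+2sB(\tau+s).
\]

We list the types starting from the output, and create gates for their tables
according to the recurrences. The result is a commutative circuit for $\Phi$ of
size $O\big(sB(\tau+s)R^5\big)$, constructed in time $\poly(s,\tau)$.

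To test $\Phi$, choose its variables at random from a set of $4D$ field
elements. A nonzero $\Phi$ is detected with probability at least $1/2$
\cite{DL78,Zip79,Sch80}. Over a finite field, an extension of degree $O(s)$
suffices. Over $\Q$ we clear denominators and use the randomized
polynomial-time test for commutative circuits over the integers \cite{IM83}.
This completes the proof of Theorem~\ref{main}. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{bits}]
Assume first that $C$ is homogeneous. For $d\ge1$ put
\[
\mu(d)=2^{\max(0,\lfloor\log_2d\rfloor-b)}.
\]
Then $d<2^{b+1}\mu(d)$, and $\mu(d')$ divides $\mu(d)$ whenever $d'\le d$.
Moreover, $\mu(d)$ divides every integer that has $b$ significant bits and is
at least $d/2$.

Consider a product gate of degree $d$. The number $\mu(d)$ divides $d$ and the
larger input degree, so it divides both input degrees. By induction from the
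output, the endpoints of every occurrence of degree $d$ are multiples of
$\mu(d)$. So is its cut, if it has one.

Now let $(h,g,i)$ be an overlap. As $\deg g\le\deg h$, the distance from the left
endpoint of $g$ to the cut of $h$ is a multiple of $\mu(\deg g)$. It lies
strictly between $0$ and $\deg g$. For fixed $g$ and $h$ this leaves fewer than
$2^{b+1}$ values of $i$. Hence $\tau\le2^{b+1}s^2$, and Theorem~\ref{main}
applies.

In a general circuit satisfying the hypothesis, at most $2^b(s+1)$ different
syntactic degrees occur. Split each gate into one homogeneous component for each
of its syntactic degrees, and treat the components of degree zero as
coefficients. Each output component of positive degree then has a homogeneous
circuit of size $\poly(s,2^b)$ whose degrees have $b$ significant bits. Test all
these components and the constant term.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{equiv}]
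Theorem~\ref{main} and the preceding bound on $\tau$ give one reduction. For the
other we use a result of \cite{ABKM09}: commutative circuit identity testing is
polynomial-time equivalent to deciding whether a straight-line program computes
the integer zero. Such a program starts with $a_0=1$, and each $a_i$ is the sum,
difference or product of two earlier values.

Compute the powers $x^{2^j}$ by squaring. We then compute $a_ix^{2^i}$ for each
$i$ in turn. Multiplying $ax^{2^j}$ by $x^{2^j}$ doubles its degree and keeps its
coefficient. For a product, raise both operands to degree $2^{i-1}$ in this way
and multiply them. For a sum or difference, raise both to degree $2^i$. The
resulting homogeneous circuit has quadratic size and all its degrees are powers
of two. It computes zero exactly when the program does.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{stack}]
We use two results from Section~4 of \cite{AJMR16}. First, a nonzero homogeneous
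polynomial stays nonzero when its variables are replaced by linearly independent
homogeneous polynomials of a common degree. Second, the linear dependencies
among products of linear forms given by multiplicative circuits can be found in
polynomial time. The second result gives the dependencies among the outputs of a
$\Sigma\Pi^*\Sigma$ stage.

Let $f_1,\ldots,f_k$ be the outputs of a stage of the other kind. The functional
defining $\Phi$ depends on the shape of the circuit and not on its coefficients.
Take this functional for the circuit computing $f_1+\cdots+f_k$, and let
$\Phi_i$ be its value on $f_i$. Every combination $\sum_i\beta_if_i$ has a circuit
of the same shape. By Theorem~\ref{main}, the $\Phi_i$ have small circuits and
satisfy exactly the same linear dependencies as the $f_i$.

Let $r$ be the dimension of their span, and evaluate them at $k$ independent
points. As a polynomial in the points, some $r\times r$ minor of the evaluation
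matrix is nonzero and has degree at most $2rD$. With high probability it stays
nonzero at random points of an extension field of degree $O(s)$. Gaussian
elimination then finds a basis among the $f_i$ and the unique expressions of the
other outputs in this basis.

We now process the lowest stage. Replace a basis of its outputs by fresh
variables, and replace the other outputs by the corresponding linear forms. By
the first quoted result, this does not change whether $C$ is zero. Absorb the
linear forms into the next stage. This adds only gates of degree one, so it
creates no overlaps and preserves the $\Sigma\Pi^*\Sigma$ form. Repeat until one
stage remains, and test that stage.
\end{proof}

\section{A compressible monomial in every homogeneous circuit}

In this section we prove Theorem~\ref{witness}. Order the variables by
$x_1<\cdots<x_n$, and fix $k$ with $2\le k\le D$. Put $N=\max(n,2)$. For a word
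$u=x_{i_1}\cdots x_{i_e}$ and an integer $a$ with $a+e\le D$, define
\[
\nu(u,a)=\sum_{j=1}^e(i_j-1)N^{D-a-j}.
\]
We have $\nu(uu',a)=\nu(u,a)+\nu(u',a+|u|)$. For fixed $a$ and $e$, this number
is strictly increasing in the lexicographic order of $u$.

Let $z$ be a commuting indeterminate. Consider the vector space over $\F(z)$
with a basis vector $\mathbf e_u$ for each word $u$ of length $k$. For a
homogeneous polynomial $g$ of degree $e\le D$ and for $0\le a\le e-k$, define
the \emph{window}
\[
W_a(g)=\sum_{|p|=a,\ |u|=k,\ |q|=e-a-k}
\big([puq]g\big)\,z^{\nu(p,-a)+\nu(q,k)}\,\mathbf e_u.
\]

\begin{lemma}\label{upper}
The windows of $f$ span a space of dimension at most $s(k-1)$.
\end{lemma}

\begin{proof}
An input gate has no windows, because $k\ge2$. A window of a sum gate is a linear
combination of windows of its inputs. Let $g=g_1g_2$ be a product gate, and put
$e_1=\deg g_1$. If $a+k\le e_1$, then
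\[
W_a(g)=\Big(\sum_q\big([q]g_2\big)\,z^{\nu(q,e_1-a)}\Big)W_a(g_1).
\]
If $a\ge e_1$, then
\[
W_a(g)=\Big(\sum_p\big([p]g_1\big)\,z^{\nu(p,-a)}\Big)W_{a-e_1}(g_2).
\]
At most $k-1$ values of $a$ remain. So each gate increases the dimension of the
span of all windows by at most $k-1$.
\end{proof}

\begin{lemma}\label{lower}
Suppose that the leading monomial $w$ has distinct subwords $u_1,\ldots,u_m$ on
the intervals $(a_1,a_1+k],\ldots,(a_m,a_m+k]$. Then the windows
$W_{a_1}(f),\ldots,W_{a_m}(f)$ are linearly independent over $\F(z)$.
\end{lemma}

\begin{proof}
Let $M_{ij}$ be the coefficient of $\mathbf e_{u_j}$ in $W_{a_i}(f)$, multiplied
by $z^{\nu(u_j,0)}$. Then
\[
M_{ij}=\sum_{w'}\big([w']f\big)\,z^{\nu(w',-a_i)},
\]
where $w'$ runs over the words of length $D$ that have $u_j$ on $(a_i,a_i+k]$.

The word $w$ contributes to this sum exactly when $j=i$. Hence $M_{ii}$ has
degree $\nu(w,-a_i)$, and every other entry in row $i$ is zero or has smaller
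degree. In the expansion of $\det M$, the diagonal term therefore has larger
degree than every other nonzero term. So $\det M\ne0$.
\end{proof}

The two lemmas show that $w$ has at most $s(k-1)$ subwords of each length
$k\ge2$. It has at most $n\le s$ subwords of length one.

Finally, we use a known fact about compression. If a word of length $D$ has at
most $\delta k$ distinct subwords of each length $k$, then it has a straight-line
program, that is, a multiplicative circuit, of size $O(\delta\log^2(2D))$. This
combines the bound on Lempel--Ziv parsing in \cite{RRRS13} with Rytter's
construction \cite{Ryt03}; see also \cite{KNP23}. Taking $\delta=s$ completes the
proof of Theorem~\ref{witness}. \qed

\section{Conclusion}

We have shown that identity testing stays in randomized polynomial time for
circuits of exponential degree and unbounded depth, provided that their gates
meet in only polynomially many relative positions. A polynomial-time test for
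all circuits remains open, even for homogeneous ones. For these,
Theorem~\ref{witness} provides a monomial with a short description, but we know
no efficient way to find it or to check its coefficient. It also remains open
whether matrices of polynomial dimension suffice for a black-box version of
Theorem~\ref{main}.

\end{document}
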